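\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\sF{{\mathscr F}}
\def\1{{\bf 1}}
\def\bP{{\bf P}}
\def\bE{{\bf E}}
\def\loc{{\rm loc}}
\def\Cap{{\rm Cap}}
\def\wbar{\overline}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}

\begin{document}

\title{\bf Subharmonicity for symmetric Markov processes without a priori conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Hunt process of an arbitrary regular symmetric Dirichlet form, we give
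necessary and sufficient analytic conditions for a function to be subharmonic in
an open set. No boundedness, Sobolev regularity or integrability of the function
is assumed. The conditions describe a renormalized subsolution, that is, a weak
subsolution along an exhaustion by quasi open sets which leaves no mass at the
level $+\infty$. As a consequence, the equivalence theorem of Chen and Kuwae holds
without its finite energy hypothesis on the exterior data. For functions locally
in the extended Dirichlet space, local boundedness is not needed either.
\end{abstract}

\bigskip
\noindent {\bf AMS 2020 Mathematics Subject Classification}: Primary 60J45, 31C05;
Secondary 31C25, 60J46.

\bigskip
\noindent {\bf Keywords and phrases:} subharmonic function, submartingale,
symmetric Hunt process, Dirichlet form, renormalized solution, quasi open set,
L\'evy system

\section{Introduction}

A locally bounded function in a domain $D\subset\R^d$ turns Brownian motion,
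stopped inside $D$, into a submartingale exactly when it is a weak subsolution of
the Laplace equation in $W^{1,2}_{\loc}(D)$. This description fails for unbounded
functions. If $d\geq3$, then $-|x|^{2-d}$ is subharmonic in $\R^d$ but is not in
$W^{1,2}_{\loc}(\R^d)$. On the other hand, $|x|^{2-d}$ solves the equation off a
polar set but is not subharmonic. An analytic description of all subharmonic
functions must admit the first function and reject the second. For a process with
jumps it must also account for the values of the function outside $D$.

Let $X$ be the Hunt process of a regular symmetric Dirichlet form $(\E,\F)$ on
$L^2(E;m)$ with jumping measure $J$, and let $D\subset E$ be open. Chen \cite{Ch}
proved that the probabilistic and analytic notions of harmonicity for $X$ agree,
and Ma, Zhu and Zhu \cite{MZZ} treated non-symmetric forms. Chen and Kuwae
\cite{CK} proved the corresponding theorem for subharmonic functions, which is
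used, for instance, in the stability theory of heat kernel estimates \cite{CKW}.
It says that $u$ is subharmonic in $D$ if and only if $u$ is locally in $\F$ and
$\E(u,v)\leq0$ for all non-negative $v\in\F\cap C_c(D)$. There are three
hypotheses. The function $u$ is locally bounded in $D$, and for relatively compact
open sets with $\wbar U\subset V\subset\wbar V\subset D$,
\begin{equation}\label{e:tail}
\int_{U\times(E\setminus V)}|u(y)|\,J(dx,dy)<\infty
\end{equation}
and
\begin{equation}\label{e:energy}
\1_U\,\bE_{\cdot}\big[((1-\phi_V)|u|)(X_{\tau_U})\big]\in(\F_U)_e .
\end{equation}
Here $\phi_V\in\F\cap C_c(D)$ is a cutoff function equal to $1$ on $V$, and
$(\F_U)_e$ is the extended Dirichlet space of the process killed at the exit time
$\tau_U$. The closest later work is that of Kuwae, Lei and Marini \cite{KLM}, who
remove local boundedness. Their $\E$-subharmonic functions are, by definition,
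locally in the (extended) Dirichlet space on all of $E$ and satisfy a difference
form of \eqref{e:tail}. They also introduce a condition that takes the place of
\eqref{e:energy}.

In this paper we remove all three hypotheses. Theorem~\ref{T:main} characterizes
subharmonicity among all nearly Borel functions that are finite quasi everywhere.
Apart from a mild condition on $u^-$, which is automatic when $u^-$ is locally
integrable, the characterization says that
\begin{enumerate}
\item $\E(u,v)\leq0$ for non-negative test functions $v$ carried by the members of
an exhaustion of $D$ by quasi open sets;
\item the functional $v\mapsto-\E((u-k)^+,v)$ tends to zero as $k\to\infty$,
uniformly over the non-negative test functions below some Green potential.
\end{enumerate}
For the functions considered in \cite{CK,KLM}, the second condition holds
automatically. This gives the equivalence in its usual form for every function
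that is locally in the extended Dirichlet space on $D$ and has an integrable tail,
with nothing in place of \eqref{e:energy} (Theorem~\ref{T:sobolev}). It also gives
the theorem of \cite{CK} with \eqref{e:energy} deleted (Theorem~\ref{T:bounded}).
The examples show that a bounded-in-$D$ harmonic function can satisfy
\eqref{e:tail} and violate \eqref{e:energy}, that it can violate \eqref{e:tail},
and that a non-negative harmonic function with an integrable tail need not be
locally in the extended Dirichlet space.

The role of \eqref{e:energy} in \cite{CK} is to put $u-\bE_\cdot[u(X_{\tau_U})]$
in a Dirichlet space. We never need this difference to have finite energy.
Instead we test $u$ against time integrals of the killed semigroup
(Lemma~\ref{L:key}). These test functions are bounded, so an $L^1$ tail is enough.
A second ingredient is that, by symmetry, the mean of an excessive function along
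the process is continuous in time (Lemma~\ref{L:atoms}). This gives the uniform
integrability required in \cite{CK} for functions unbounded from below.

Several ideas come from elsewhere. Localization by quasi open sets is standard;
see \cite{Ku,CF}. Conditions at high levels of $u$ come from the theory of
renormalized solutions \cite{DMOP}, which was linked to nonlinear superharmonic
functions in \cite{KKT} and developed for Dirichlet forms by Klimsiak and Rozkosz
\cite{KR1}. These authors also use quasi open exhaustions and weights in the
Dirichlet problem \cite{KR2}, and they relate the class (D) property of $u(X)$ to
the concentrated part of the measure in a Poisson equation \cite{KR3}. The papers
\cite{KR1,KR2,KR3} concern equations with prescribed data. Here no data are given,
and the form need not be transient.

Section~2 contains the definitions and results, Section~3 the proofs, and
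Section~4 four examples. We write $a\wedge b:=\min\{a,b\}$,
$a\vee b:=\max\{a,b\}$ and $a^\pm:=(\pm a)\vee0$. Statement numbers in \cite{CK}
refer to the preprint of December 2009.

\section{Main result}

Let $E$ be a locally compact separable metric space and $m$ a Radon measure with
full support. Let $(\E,\F)$ be a regular symmetric Dirichlet form on $L^2(E;m)$,
with extended Dirichlet space $\F_e$, capacity $\Cap$ and Hunt process
$X=(X_t,\sF_t,\bP_x)$. We follow the terminology of \cite{FOT,CF}. Functions
vanish at the cemetery $\partial$, and $X_\infty:=\partial$. We write
$(f,g):=\int fg\,dm$, and ``a.e.'' refers to $m$. Membership of a function in
$\F$, in $\F_e$ or in one of the local spaces below includes the requirement that
it be the quasi continuous version. For $f,v\in\F_e$, the Beurling--Deny formula is
\begin{equation}\label{e:BD}
\E(f,v)=\frac12\mu^c_{\langle f,v\rangle}(E)
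+\frac12\int_{E\times E}(f(x)-f(y))(v(x)-v(y))\,J(dx,dy)+\int_E fv\,d\kappa .
\end{equation}
The measure $J$ is symmetric and its marginals charge no exceptional set.

For a nearly Borel quasi open set $G$, put $\tau_G:=\inf\{t\geq0\mid X_t\notin G\}$,
$\F_G:=\{v\in\F\mid v=0\text{ q.e.~on }E\setminus G\}$, and
\[
P_t^Gf:=\bE_\cdot[f(X_t);t<\tau_G],\qquad K_t^Gf:=\int_0^tP_s^Gf\,ds,\qquad
R^G_\alpha f:=\int_0^\infty e^{-\alpha s}P_s^Gf\,ds .
\]
We write $R^G:=R_0^G$; this potential may be infinite. Since $P_t^G$ is the
semigroup of $(\E,\F_G)$ on $L^2(G;m)$, these operators are determined a.e.~by the
form.

Fix an open set $D\subset E$ with more than one point. Let $\cO(D)$ be the family
of open sets whose closure is a compact proper subset of $D$. This family covers
$D$, and the closure of each member lies in another member. Throughout, $u$ is a
nearly Borel function on $E$ that is finite q.e.

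\begin{defn}[Subharmonicity]\label{D:prob}\rm
\begin{enumerate}
\item $u$ is \emph{subharmonic in $D$} if, for each $U\in\cO(D)$ and q.e.~$x$, the
process $u(X_{t\wedge\tau_U})$ is a right continuous, uniformly integrable
$\bP_x$-submartingale. It is \emph{harmonic} if $u$ and $-u$ are subharmonic.
\item $u$ is \emph{subharmonic in $D$ in the wide sense} if the same holds with
uniform integrability required only of $u^+(X_{t\wedge\tau_U})$.
\item $u$ is \emph{subharmonic in $D$ in the weak sense} if it is quasi continuous
on $D$ and, for each $U\in\cO(D)$, we have $\bE_x[|u|(X_{\tau_U})]<\infty$ q.e.~and
$u(x)\leq\bE_x[u(X_{\tau_U})]$ for q.e.~$x$ with $\bP_x(\tau_U<\infty)>0$.
\end{enumerate}
\end{defn}

Notions (i) and (iii) are those of \cite{CK}; for functions finite q.e., quasi
continuity is the same as q.e.~fine continuity \cite[\S4.6]{FOT}. As in
\cite{CK}, the weak sense is considered under the condition
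\begin{equation}\label{e:exit}
\bP_x(\tau_U<\infty)>0\quad\text{for q.e.~}x\in U\text{ and every }U\in\cO(D).
\end{equation}

Write $u\in\F_{D,\loc}$ (resp.~$u\in\F^e_{D,\loc}$) if on each $U\in\cO(D)$ the
function $u$ agrees q.e.~with an element of $\F$ (resp.~$\F_e$). From now on,
\eqref{e:tail} is understood for all $U,V\in\cO(D)$ with $\wbar U\subset V$. For
the same pairs we consider its difference form, which appears in \cite{CK,KLM}:
\begin{equation}\label{e:tail*}
\int_{U\times(E\setminus V)}|u(y)-u(x)|\,J(dx,dy)<\infty .
\end{equation}
A cutoff function in \eqref{e:BD} shows that $J(U\times(E\setminus V))<\infty$.
So \eqref{e:tail} and \eqref{e:tail*} are equivalent when $u$ is q.e.~locally
bounded in $D$, and every element of $\F_e$ satisfies \eqref{e:tail*}.

\begin{defn}[$\E$-subharmonicity]\label{D:classical}\rm
Let $u\in\F^e_{D,\loc}$ satisfy \eqref{e:tail*}. For $U\in\cO(D)$ and
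$v\in\F\cap C_c(U)$, the right side of \eqref{e:BD} with $u$ in place of $f$
converges absolutely and is denoted by $\E(u,v)$. We call $u$
\emph{$\E$-subharmonic in $D$} if $\E(u,v)\leq0$ for all such $v\geq0$.
\end{defn}

If $D$ is not compact, then $\cO(D)$ consists of all relatively compact open
subsets of $D$. If $D$ is compact, a partition of unity in $\F\cap C_c(D)$ shows
that, for locally bounded functions, the above analytic notions are still those
of \cite{CK}.

We now extend $\E(u,v)$ to functions that need not be locally in $\F_e$.

\begin{defn}[Test functions]\label{D:test}\rm
Let $u$ be quasi continuous on $D$. A nearly Borel quasi open set $G$, contained
in a member of $\cO(D)$, is \emph{admissible for $u$} if there is $f\in\F_e$ with
\begin{equation}\label{e:adm}
u=f\ \text{ q.e.~on }G\qquad\text{and}\qquad
\int_{G\times E}|u(y)-f(y)|\,J(dx,dy)<\infty .
\end{equation}
A \emph{test function for $u$} is a bounded $v\in\F_G$ with $G$ admissible. For
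such $v$ we put
\begin{equation}\label{e:Euv}
\E(u,v):=\E(f,v)-\int_{G\times E}v(x)(u(y)-f(y))\,J(dx,dy).
\end{equation}
\end{defn}

By Lemma~\ref{L:key}, this number does not depend on the choice of $G$ and $f$.
Nearly Borel quasi open subsets of admissible sets are admissible. If $F$ is
Lipschitz and $F(0)=0$, then a set admissible for $u$ is admissible for $F(u)$.

Suppose that $u\in\F^e_{D,\loc}$ satisfies \eqref{e:tail*}. Then every
$U\in\cO(D)$ is admissible. Indeed, take $f\in\F_e$ with $f=u$ on a set
$V\in\cO(D)$ containing $\wbar U$, and note that
$|u(y)-f(y)|\leq|u(y)-u(x)|+|f(y)-f(x)|$ for q.e.~$x\in U$. By the symmetry of $J$,
\eqref{e:Euv} then agrees with Definition~\ref{D:classical}.

\begin{defn}[Renormalized $\E$-subharmonicity]\label{D:ren}\rm
We call $u$ \emph{renormalized $\E$-subharmonic in $D$} if it is quasi continuous
on $D$ and the following hold for every $U\in\cO(D)$.
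\begin{itemize}
\item[(R1)] There is an increasing sequence of admissible sets $G_n\subset U$ whose
union is $U$ q.e.
\item[(R2)] $\E(u,v)\leq0$ for every non-negative test function $v\in\F_U$.
\item[(R3)] There is a strictly positive Borel function $g$ on $U$ such that
\[
\eps_k:=\sup\big\{-\E((u-k)^+,v)\ \big|\ v\in\F_U\text{ a test function for }u,\
0\leq v\leq R^Ug\text{ a.e.}\big\}
\]
tends to $0$ as $k\to\infty$.
\end{itemize}
\end{defn}

We shall also use the condition
\begin{equation}\label{e:lower}
\lim_{k\to\infty}\ \liminf_{n\to\infty}P_n^U\big((u+k)^-\big)=0
\quad\text{a.e.~on }U,\text{ for every }U\in\cO(D).
\end{equation}
By Fatou's lemma and the $L^1$-contractivity of $P_n^U$, it holds whenever
$u^-\in L^1_{\loc}(D;m)$.

\begin{thm}\label{T:main}
Let $u$ be any nearly Borel function on $E$ that is finite q.e.
\begin{enumerate}
\item $u$ is subharmonic in $D$ in the wide sense if and only if it is renormalized
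$\E$-subharmonic in $D$.
\item $u$ is subharmonic in $D$ if and only if it is renormalized $\E$-subharmonic
in $D$ and satisfies \eqref{e:lower}.
\item Under \eqref{e:exit}, $u$ is subharmonic in $D$ in the weak sense if and only
if it is renormalized $\E$-subharmonic in $D$.
\end{enumerate}
\end{thm}

\begin{remark}\rm
The proof shows that (R2) and (R3) need only be checked for test functions in the
spaces $\F_{G_n}$ of one exhaustion. Under \eqref{e:exit} there is a strictly
positive $g$ with $R^Ug\leq1$ q.e.~(Lemma~\ref{L:rec}), so (R3) follows from the
same condition with $0\leq v\leq1$. In general the weight is needed
(Example~\ref{E:chain}). Neither (R3) nor \eqref{e:lower} can be omitted
(Examples~\ref{E:BM} and \ref{E:walk}). \qed
\end{remark}

The next two theorems involve only the usual test functions.

\begin{thm}\label{T:sobolev}
Let $u\in\F^e_{D,\loc}$ satisfy \eqref{e:tail*}. The following are equivalent:
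$u$ is $\E$-subharmonic in $D$; $u$ is subharmonic in $D$; $u$ is subharmonic in
$D$ in the wide sense.
\end{thm}

\begin{thm}\label{T:bounded}
\begin{enumerate}
\item Suppose that $u^+\in L^\infty_{\loc}(D;m)$ and that $u^+$ satisfies
\eqref{e:tail}. Then $u$ is subharmonic in $D$ in the wide sense if and only if,
for every $k\geq1$, the function $u\vee(-k)$ belongs to $\F_{D,\loc}$ and is
$\E$-subharmonic in $D$.
\item Suppose that $u\in L^\infty_{\loc}(D;m)$ satisfies \eqref{e:tail}. Then $u$ is
subharmonic in $D$ if and only if $u\in\F_{D,\loc}$ and $u$ is $\E$-subharmonic in
$D$. Under \eqref{e:exit}, this is also equivalent to subharmonicity in the weak
sense.
\end{enumerate}
\end{thm}

Part (ii) is \cite[Theorem 2.7]{CK} without the hypothesis \eqref{e:energy}. The
remaining hypothesis \eqref{e:tail} becomes part of the conclusion under the
following condition:
\begin{itemize}
\item[(L)] For every $V\in\cO(D)$ and every bounded, strictly positive Borel
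function $g$ on $V$, the essential infimum of $R_1^Vg$ over each compact subset of
$V$ is positive.
\end{itemize}
This holds, for example, if each $R_1^V$ maps bounded Borel functions to continuous
functions on $V$.

\begin{cor}\label{C:cor}
\begin{enumerate}
\item If $u_1$ and $u_2$ are renormalized $\E$-subharmonic in $D$, then so are
$u_1+u_2$ and $u_1\vee u_2$. If they are $\E$-subharmonic in $D$, then so is
$u_1\vee u_2$.
\item Assume {\rm(L)}. Then $u$ is subharmonic in $D$ if and only if it is
renormalized $\E$-subharmonic in $D$, and every such $u$ is in $L^1_{\loc}(D;m)$
and satisfies \eqref{e:tail}. In particular, $u\in L^\infty_{\loc}(D;m)$ is
subharmonic in $D$ if and only if it belongs to $\F_{D,\loc}$, satisfies
\eqref{e:tail} and is $\E$-subharmonic in $D$.
\end{enumerate}
\end{cor}

\section{Proofs}

We use the notation
\[
Q_t^Gf:=\bE_\cdot[f(X_{t\wedge\tau_G})],\qquad H_Gf:=\bE_\cdot[f(X_{\tau_G})],
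\qquad w_k:=(u-k)^+\quad(k\geq0).
\]
Countably many exceptional sets are contained in one Borel properly exceptional
set. We remove such sets without comment, and may therefore take all functions and
sets to be Borel. A function is \emph{excessive in $G$} if, after such a removal,
it is excessive for the part process $X^G$. We need the following standard facts.

\medskip\noindent
(P1) \cite[\S\S4.1--4.2]{FOT} If $m(B)=0$ and $t>0$, then $\bP_x(X_t\in B)=0$ for
q.e.~$x$. If $\omega_i$ are decreasing sets with $\Cap(\omega_i)\to0$, then for
q.e.~$x$, $\bP_x$-a.s., the path on any bounded time interval avoids $\omega_i$ for
all large $i$.

\medskip\noindent
(P2) Let $u$ be quasi continuous on $D$, let $U\in\cO(D)$, and let $G,G_n\subset U$
be quasi open. For q.e.~$x$ the following hold $\bP_x$-a.s.
\begin{itemize}
\item[(a)] $X_{\tau_G}\notin G$, and $\tau_G>0$ if $x\in G$.
\item[(b)] If $s_n\to s<\infty$ and $X_{s_n}\to X_s\in D$, then
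$u(X_{s_n})\to u(X_s)$. In particular, $u(X_{t\wedge\tau_U})$ is right continuous.
\item[(c)] If $G_n$ increases to $U$ q.e., then $\tau_{G_n}\uparrow\tau_U$, and
$u(X_{t\wedge\tau_{G_n}})\to u(X_{t\wedge\tau_U})$ for each fixed $t$.
\end{itemize}
Indeed, by (P1), on a bounded time interval the path avoids an open set $\omega$
such that $u$ is continuous on $D\setminus\omega$ and the sets $G\cup\omega$,
$G_n\cup\omega$ are open. This gives (a) and (b). For (c), let
$\sigma:=\lim_n\tau_{G_n}$. If $\sigma<\tau_U$, then $X_\sigma\in G_j$ for some $j$.
By quasi-left continuity, $X_{\tau_{G_n}}\in G_j$ for large $n$, contrary to (a).
Finally, if $t\wedge\tau_{G_n}<t\wedge\tau_U$ for all $n$, then
$X_{t\wedge\tau_{G_n}}\to X_{t\wedge\tau_U}\in\wbar U\subset D$, and (b) applies.

\medskip\noindent
(P3) \cite[\S\S4.3--4.4]{FOT}, \cite[\S\S3.2--3.3]{CF} For quasi open $G$, the
process $X^G$ is $m$-symmetric with Dirichlet form $(\E,\F_G)$, which is regular if
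$G$ is open. For $f\in\F$, the function $h:=\bE_\cdot[e^{-\tau_G}f(X_{\tau_G})]$
satisfies $f-h\in\F_G$ and $\E(h,v)+(h,v)=0$ for all $v\in\F_G$. For bounded
$g\in L^2(G;m)$, the function $K_t^Gg$ is a quasi continuous element of $\F_G$. By
the spectral theorem,
\begin{equation}\label{e:spec}
\E(K_t^Gg,v)=(g-P_t^Gg,v)\quad(v\in\F_G),\qquad
\E(K_t^Gg,K_t^Gg)\leq t\,(g,g).
\end{equation}

\medskip\noindent
(P4) \cite[\S4.6]{FOT}, \cite[\S3.3 and \S A.2]{CF} A function that is
$\alpha$-excessive in $G$ for some $\alpha\geq0$, and finite a.e., is finite
q.e.~on $G$. If $G$ is open, it is quasi continuous on $G$.

\medskip\noindent
(P5) Let $G$ be quasi open and $g,w\geq0$, with $g=0$ off $G$ and $w=0$ q.e.~on $G$.
The L\'evy system formula and the Revuz formula for $X^G$
\cite[\S\S4.1, 4.3]{CF} give
\begin{equation}\label{e:IW}
\big(g,\ \bE_\cdot[w(X_{\tau_G});\ \tau_G\leq t,\ X_{\tau_G-}\neq X_{\tau_G}]\big)
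=\int_{G\times E}K_t^Gg(x)\,w(y)\,J(dx,dy).
\end{equation}
Suppose that $G\subset U\in\cO(D)$ and that $w$ is quasi continuous on $D$. Then
the restriction $X_{\tau_G-}\neq X_{\tau_G}$ can be dropped, because by (P2)(b)
$w$ vanishes at the point of a continuous exit from $G$.

\begin{lemma}\label{L:key}
Let $G$ be admissible for $u$ and let $t>0$. Then $Q_t^G|u|<\infty$ a.e.~on $G$,
$Q_t^Gu-u\in L^1(G;m)$, and for every bounded Borel $g$ vanishing off $G$,
\begin{equation}\label{e:key}
(g,\ Q_t^Gu-u)=-\E(u,K_t^Gg).
\end{equation}
For every bounded $v\in\F_G$,
\begin{equation}\label{e:limit}
\E(u,v)=-\lim_{t\downarrow0}t^{-1}(v,\ Q_t^Gu-u).
\end{equation}
In particular, \eqref{e:Euv} does not depend on the choice of $G$ and $f$.
\end{lemma}

\pf Write $\tau:=\tau_G$, and omit the superscript $G$. Note that $m(G)<\infty$.
We first prove
\begin{equation}\label{e:keyf}
(g,\ Q_tf-f)=-\E(f,K_tg)\qquad\text{for }f\in\F_e .
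\end{equation}
Suppose that $f\in\F$ is bounded. Let $h$ be as in (P3) and put $f_0:=f-h\in\F_G$.
Then $Q_tf_0=P_tf_0$ q.e., so \eqref{e:keyf} for $f_0$ follows from \eqref{e:spec}.
By the Markov property, on $G$,
\[
Q_th-h=\bE_\cdot\big[(e^{-(\tau-t\wedge\tau)}-e^{-\tau})f(X_\tau)\big]=K_th .
\]
Hence $(g,Q_th-h)=(K_tg,h)=-\E(h,K_tg)$, and \eqref{e:keyf} holds for $f$. Together
with \eqref{e:spec}, it gives
\begin{equation}\label{e:L2}
\|Q_tf-f\|_{L^2(G;m)}^2\leq t\,\E(f,f).
\end{equation}

Next let $f\in\F_e$ be non-negative. There are bounded $f_n\in\F$ with
$0\leq f_n\leq f$ that converge to $f$ q.e.~and in the seminorm $\E^{1/2}$. To
obtain them, take an approximating sequence $f'_n$ converging q.e.~and pass to
Ces\`aro means of a subsequence of $(f_n')^+\wedge f\wedge n$. By Fatou's lemma and
$f_n\leq f$, we have $Q_tf_n\to Q_tf$ q.e. By \eqref{e:L2}, $Q_tf_n-f_n$ converges
in $L^2(G;m)$. Thus $Q_tf<\infty$ a.e.~on $G$, $Q_tf-f\in L^2(G;m)$, and
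\eqref{e:keyf} holds. The general case follows from $f=f^+-f^-$.

Now take $f$ as in \eqref{e:adm}, and let $\E(u,\cdot)$ be given by \eqref{e:Euv}
for this $f$. The function $w:=u-f$ is quasi continuous on $D$ and vanishes
q.e.~on $G$. So $Q_tw=\bE_\cdot[w(X_\tau);\tau\leq t]$ q.e.~on $G$. By (P5),
$Q_t|w|\in L^1(G;m)$ and
\[
(g,Q_tw-w)=\int_{G\times E}K_tg(x)\,w(y)\,J(dx,dy).
\]
Adding this to \eqref{e:keyf} gives \eqref{e:key}.

For bounded $v\in\F_G$, the functions $t^{-1}K_tv$ are uniformly bounded and
converge to $v$ in $\F$ as $t\downarrow0$. So every sequence of them with
$t\downarrow0$ has a subsequence converging q.e. Dominated convergence in
\eqref{e:Euv} gives \eqref{e:limit}. If two pairs $(G,f)$ and $(G',f')$ can be used
for $v$, apply \eqref{e:limit} to $(G\cap G',f)$ and $(G\cap G',f')$. \qed

\begin{lemma}\label{L:local}
Let $G$ be admissible for $u$, and let $u$ be bounded on $G$. If $\E(u,v)\leq0$ for
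all bounded non-negative $v\in\F_G$, then $u(X_{t\wedge\tau_G})$ is a right
continuous $\bP_x$-submartingale for q.e.~$x$.
\end{lemma}

\pf Put $\tau:=\tau_G$ and $Y_t:=u(X_{t\wedge\tau})$. Only $x\in G$ needs to be
considered, and $Y$ is right continuous by (P2). Applying \eqref{e:key} to $|u|$,
and using \eqref{e:spec} and $K_t^G\1_G\leq t$, we get $(\1_G,Q_t^G|u|)\leq C(1+t)$.
Hence the function
\[
\bE_\cdot[e^{-\tau}|u|(X_\tau)]\leq\int_0^\infty e^{-t}Q_t^G|u|\,dt
\]
is integrable on $G$. It is $1$-excessive in $G$, so it is finite q.e.~by (P4).
Consequently $\bE_x[\sup_{s\leq t}|Y_s|]<\infty$ for all $t$, for q.e.~$x\in G$.

By \eqref{e:key}, $Q_t^Gu\geq u$ a.e.~on $G$ for each $t>0$. By (P1) and the Markov
property, for q.e.~$x$ and all rationals $0<s<t$,
\[
\bE_x[Y_t\mid\sF_s]=Q_{t-s}^Gu(X_{s\wedge\tau})\geq Y_s\qquad\bP_x\text{-a.s.}
\]
Right continuity and dominated convergence extend the submartingale inequality to
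all $0\leq s<t$. \qed

\begin{lemma}\label{L:reg}
Let $U\in\cO(D)$ and let $a\geq0$ be measurable on $U$. Suppose that for every $t>0$
we have $P_t^Ua\leq a+b_t$ a.e., where $b_t\geq0$ and $\int_Ub_t\,dm\leq Ct$. Then
$a\wedge\phi$ has a version in $\F_U$ for every bounded non-negative $\phi\in\F_U$.
\end{lemma}

\pf The hypothesis is preserved when $a$ is replaced by $a\wedge\|\phi\|_\infty$, so
we may assume that $a$ is bounded. Put $\E^{(t)}(f,v):=t^{-1}(f-P_t^Uf,v)$ and
$z:=(\phi-a)^+$. Since $\E^{(t)}((\phi-a)^-,z)\leq0$,
\[
\E^{(t)}(z,z)\leq\E^{(t)}(\phi,z)-\E^{(t)}(a,z)
\leq\E(\phi,\phi)^{1/2}\,\E^{(t)}(z,z)^{1/2}+C\|\phi\|_\infty .
\]
So $\sup_t\E^{(t)}(z,z)<\infty$. Hence $z$, and with it $a\wedge\phi=\phi-z$, has a
version in $\F_U$. \qed

Let $u$ be subharmonic in $D$ in the wide sense, let $U\in\cO(D)$, and put
$Y_t:=u(X_{t\wedge\tau_U})$. For q.e.~$x$, the limit $Y_\infty:=\lim_{t\to\infty}Y_t$
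exists $\bP_x$-a.s., is integrable, and closes the submartingale $Y$. Define
\begin{equation}\label{e:dec}
h_\pm(x):=\bE_x[Y_\infty^\pm],\qquad p:=h_+-h_--u,\qquad q:=h_++h_-+p .
\end{equation}

\begin{lemma}[Riesz type decomposition]\label{L:riesz}
The functions $h_+$, $h_-$ and $p$ are non-negative, finite q.e.~and excessive in
$U$, and
\begin{equation}\label{e:Pp}
P_t^Up(x)=\bE_x[Y_\infty]-\bE_x[Y_t]\qquad\text{for all }t\geq0,\text{ for q.e.~}x .
\end{equation}
Moreover, $|u|\leq q$ q.e.~on $E$, and for q.e.~$x$ we have $\bE_x[q(X_T)]\leq q(x)$
for every bounded stopping time $T\leq\tau_U$. The function $u$ is quasi continuous
on $D$.
\end{lemma}

\pf As $Y_\infty$ closes $Y$, we have $p\geq0$ q.e., and so $|u|\leq q$. Off $U$,
$p=0$. For a bounded stopping time $T\leq\tau_U$, the variable $Y_\infty$ is
unchanged by the shift at $T$. By the strong Markov property and optional sampling,
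\[
\bE_x[h_\pm(X_T)]=h_\pm(x),\qquad\bE_x[p(X_T)]=\bE_x[Y_\infty-Y_T]\leq p(x).
\]
This gives the inequality for $q$ and, with $T=t\wedge\tau_U$, also \eqref{e:Pp}.
The mean of a right continuous submartingale is right continuous, so
$P_t^Up\uparrow p$ as $t\downarrow0$. Also
$P_t^Uh_\pm=\bE_\cdot[Y_\infty^\pm;t<\tau_U]\uparrow h_\pm$ on $U$. By (P4),
$u=h_+-h_--p$ is quasi continuous on $U$. Countably many such sets $U$ cover $D$.
\qed

\begin{lemma}\label{L:atoms}
Let $U$ be open, and let $p$ be excessive in $U$ and finite q.e. Then
$t\mapsto P_t^Up(x)$ is continuous on $[0,\infty)$ for q.e.~$x\in U$.
\end{lemma}

\pf Write $P_t$ for $P_t^U$. The function $t\mapsto P_tp(x)$ is decreasing and right
continuous. So there is a kernel of finite measures $\rho_x$ on $(0,\infty)$ with
$\rho_x((s,t])=P_sp(x)-P_tp(x)$. We must show that $\rho_x$ has no atoms. By the
semigroup property,
\begin{equation}\label{e:shift}
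\int P_s(x,dy)\,\rho_y(A)=\rho_x(A+s)\qquad\text{for Borel }A\subset(0,\infty).
\end{equation}
Let $\Lambda(y,z):=\sum_t\rho_y(\{t\})\rho_z(\{t\})$. This is the
$\rho_y\otimes\rho_z$-measure of the diagonal, so it is jointly measurable. By
\eqref{e:shift} and the symmetry of $P_s$,
\begin{align*}
\int_U\sum_{t>s}\rho_x(\{t\})^2\,m(dx)
&=\int_Um(dx)\iint P_s(x,dy)P_s(x,dz)\,\Lambda(y,z)\\
&=\int_Um(dy)\int P_{2s}(y,dz)\,\Lambda(y,z)\\
&=\int_U\sum_{t>0}\rho_y(\{t\})\,\rho_y(\{t+2s\})\,m(dy).
\end{align*}
For fixed $y$, the last integrand vanishes for all but countably many $s$. By
Tonelli's theorem, the left side vanishes for Lebesgue almost every $s>0$. Hence
$\rho_x$ has no atoms for a.e.~$x$. By (P1) and \eqref{e:shift} for rational $s>0$,
the same is true for q.e.~$x$. \qed

\begin{lemma}\label{L:rec}
For $U\in\cO(D)$, put $\gamma:=\1_U\bE_\cdot[e^{-\tau_U}]$ and
$U_\infty:=\{x\in U\mid\gamma(x)=0\}$. Then $R^U\gamma\leq1$, and
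$P_t^U\1_{U_\infty}=\1_{U_\infty}$ a.e.~for each $t$. Under \eqref{e:exit},
$\bP_x(\tau_U<\infty)=1$ for q.e.~$x$.
\end{lemma}

\pf We have $R^U\gamma=\bE_\cdot[\int_0^{\tau_U}e^{-(\tau_U-s)}ds;\,\tau_U<\infty]\leq1$.
On $U_\infty$ we have $P_t^U1=1$ and $P_t^U\gamma=0$. Hence
$P_t^U\1_{U\setminus U_\infty}=0$ and $P_t^U\1_{U_\infty}=1$ there. By symmetry,
$P_t^U\1_{U_\infty}=0$ a.e.~on $U\setminus U_\infty$.

The function $\pi:=\bP_\cdot(\tau_U=\infty)$ satisfies $P_t^U\pi=\pi$. So
$t(\gamma,\pi)=(K_t^U\gamma,\pi)\leq m(U)$ for all $t$, and $(\gamma,\pi)=0$. Under
\eqref{e:exit} this gives $\pi=0$ a.e., and then $\pi=P_1^U\pi=0$ q.e.~by (P1). \qed

\begin{thm}\label{T:suff}
If $u$ is renormalized $\E$-subharmonic in $D$, then it is subharmonic in $D$ in the
wide sense.
\end{thm}

\pf Fix $U\in\cO(D)$, and take $G_n$ and $g$ from (R1) and (R3). Replacing $G_n$ by
$G_n\cap\{|u|<n\}$, we may assume that $u$ is bounded on each $G_n$. Decreasing $g$,
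we may assume that $g\leq1$ and $(g,u^+)<\infty$. Put $\sigma_n:=\tau_{G_n}$. By
Lemma~\ref{L:local}, $Y^n_t:=u(X_{t\wedge\sigma_n})$ is a $\bP_x$-submartingale for
q.e.~$x$, and hence so is $(Y_t^n-k)^+$. By optional sampling, $Q_t^{G_n}w_k$
increases in both $t$ and $n$. Define
\[
h_k:=\sup_{n,t}Q_t^{G_n}w_k .
\]

The function $K_t^{G_n}(g\1_{G_n})$ is a test function lying between $0$ and $R^Ug$,
and $Q_t^{G_n}w_k=w_k$ off $G_n$. So \eqref{e:key} gives
$(g,Q_t^{G_n}w_k)\leq(g,w_k)+\eps_k$. By monotone convergence,
\begin{equation}\label{e:hk}
(g,h_k)\leq(g,w_k)+\eps_k\longrightarrow0\qquad\text{as }k\to\infty .
\end{equation}

We claim that $h_k$ is excessive in $U$. By the Markov property,
\[
\bE_x\big[Q_t^{G_n}w_k(X_s);\,s<\sigma_n\big]
=\bE_x\big[w_k(X_{(s+t)\wedge\sigma_n});\,s<\sigma_n\big]\leq h_k(x).
\]
Letting $n,t\to\infty$ and using (P2)(c), we get $P_s^Uh_k\leq h_k$. The left side
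of the display is at most $P_s^Uh_k(x)$. So Fatou's lemma gives
$\liminf_{s\downarrow0}P_s^Uh_k(x)\geq Q_t^{G_n}w_k(x)$ for q.e.~$x\in G_n$. Taking
the supremum over $n$ and $t$ proves the claim.

By \eqref{e:hk}, there are $k_j\uparrow\infty$ with $\sum_j(g,h_{k_j})<\infty$. The
function $\sum_jh_{k_j}$ is excessive in $U$ and finite a.e., so it is finite q.e.
As $h_k$ decreases in $k$, we obtain $h_k\downarrow0$ q.e.~on $U$. Therefore, for
q.e.~$x$, the family $\{(Y_t^n)^+\mid n\geq1,\ t\geq0\}$ is uniformly integrable
under $\bP_x$.

By (P2), $Y_t:=u(X_{t\wedge\tau_U})$ is right continuous and $Y_t^n\to Y_t$ a.s. It
follows that $Y^+$ is uniformly integrable. It also follows that
$Y_t^n\vee(-j)\to Y_t\vee(-j)$ in $L^1(\bP_x)$, so $Y\vee(-j)$ is a submartingale
for every $j\geq1$. Since $\bE_x[Y_t\vee(-j)]\geq u(x)>-\infty$, monotone convergence
as $j\to\infty$ shows that $Y$ is a submartingale. \qed

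\begin{thm}\label{T:nec}
If $u$ is subharmonic in $D$ in the wide sense, then it is renormalized
$\E$-subharmonic in $D$.
\end{thm}

\pf By Lemma~\ref{L:riesz}, $u$ is quasi continuous on $D$. Fix $U\in\cO(D)$ and use
the notation \eqref{e:dec}.

(R1): Take open sets $U_n\uparrow U$ with $\wbar U_n\subset U$, and
$\phi_n\in\F\cap C_c(U)$ with $0\leq\phi_n\leq1$ and $\phi_n=1$ on $U_n$. By
Lemma~\ref{L:reg} with $b_t=0$, and by (P4),
\[
f_n:=h_+\wedge(n\phi_n)-h_-\wedge(n\phi_n)-p\wedge(n\phi_n)\in\F_U .
\]
The quasi open sets $O_n:=U_n\cap\{q<n\}$ increase to $U$ q.e. We have $u=f_n$
q.e.~on $O_n$, and $|u-f_n|\leq q$ q.e.~on $E$. By \eqref{e:IW} and
Lemma~\ref{L:riesz},
\[
\int_{O_n\times E}K_1^{O_n}1(x)\,|u(y)-f_n(y)|\,J(dx,dy)
\leq\int_{O_n}Q_1^{O_n}q\,dm\leq\int_{O_n}q\,dm\leq n\,m(U).
\]
Hence the quasi open set $G_n:=\{x\in O_n\mid K_1^{O_n}1(x)>1/n\}$ is admissible.
The function $K_1^{O_n}1=\bE_\cdot[1\wedge\tau_{O_n}]$ increases with $n$ and is
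positive q.e.~on $O_n$. So $G_n$ increases to $U$ q.e.

(R2): Let $v\in\F_U$ be a non-negative test function. Then $v\in\F_G$ for an
admissible $G\subset U$. By optional sampling, $Q_t^Gu\geq u$ q.e. So
$\E(u,v)\leq0$ by \eqref{e:limit}.

(R3): Choose $g>0$ on $U$ with $(g,h_+)<\infty$, and put
$h_k:=\bE_\cdot[(Y_\infty-k)^+]$. Then $h_k\leq h_+$ and $h_k\downarrow0$ q.e., so
$(g,h_k)\to0$. The process $(Y_t-k)^+$ is a submartingale closed by
$(Y_\infty-k)^+$. Hence $Q_t^Uw_k\leq h_k$, and $d_t:=Q_t^Uw_k-w_k$ is non-negative.
As $d_t=0$ off $U$, we have $P_s^Ud_t=Q_{s+t}^Uw_k-Q_s^Uw_k$. Therefore
\[
R^Ud_t=\lim_{T\to\infty}\Big(\int_T^{T+t}Q_s^Uw_k\,ds-\int_0^tQ_s^Uw_k\,ds\Big)
\leq t\,h_k .
\]
Let $G\subset U$ be admissible, and let $v\in\F_G$ be bounded with
$0\leq v\leq R^Ug$ a.e. By optional sampling, $Q_t^Gw_k-w_k\leq d_t$. By symmetry,
\[
t^{-1}(v,\ Q_t^Gw_k-w_k)\leq t^{-1}(R^Ug,d_t)=t^{-1}(g,R^Ud_t)\leq(g,h_k).
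\]
Now \eqref{e:limit} gives $-\E(w_k,v)\leq(g,h_k)$. Thus $\eps_k\to0$. \qed

\begin{thm}\label{T:ui}
Let $u$ be subharmonic in $D$ in the wide sense. Then $u$ is subharmonic in $D$ if
and only if \eqref{e:lower} holds.
\end{thm}

\pf Fix $U\in\cO(D)$ and use the notation \eqref{e:dec}. We have
$P_n^U((u+k)^-)(x)\leq\bE_x[(Y_n+k)^-]$. So uniform integrability of $Y$ implies
\eqref{e:lower}.

Conversely, assume \eqref{e:lower}. Write $Y_n=Y_n\vee(-k)-(Y_n+k)^-$. The first
term converges in $L^1(\bP_x)$ to $Y_\infty\vee(-k)\geq Y_\infty$. Since
$Y_n=Y_\infty$ on $\{\tau_U\leq n\}$, the second satisfies
\[
\bE_x[(Y_n+k)^-]\leq P_n^U((u+k)^-)(x)+\bE_x[(Y_\infty+k)^-].
\]
So by \eqref{e:Pp}, the decreasing limit $p_\infty:=\lim_{t\to\infty}P_t^Up$ satisfies
\[
p_\infty(x)\leq\liminf_{n\to\infty}P_n^U((u+k)^-)(x)+\bE_x[(Y_\infty+k)^-].
\]
Letting $k\to\infty$, we get $p_\infty=0$ a.e. By dominated convergence
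$p_\infty=P_1^Up_\infty$ q.e., so $p_\infty=0$ q.e.~by (P1). Together with
\eqref{e:Pp} and Lemma~\ref{L:atoms}, this shows that $t\mapsto\bE_x[Y_t]$ is
continuous on $[0,\infty]$ for q.e.~$x$.

Fix such an $x$ and let $\delta>0$. Choose $0=t_0<t_1<\dots<t_r=\infty$ with
$\bE_x[Y_{t_i}-Y_{t_{i-1}}]<\delta$ for each $i$. For $t_{i-1}\leq s\leq t_i$, the
variable $\bE_x[Y_{t_i}\mid\sF_s]-Y_s$ is non-negative and has mean less than
$\delta$. Thus every $Y_s$ is within $\delta$, in $L^1(\bP_x)$, of the uniformly
integrable family $\{\bE_x[Y_{t_i}\mid\sF_s]\mid1\leq i\leq r,\ s\geq0\}$. As
$\delta$ is arbitrary, $Y$ is uniformly integrable. \qed

The proof of the next theorem is a q.e.~version of the classical domination
argument; compare \cite[Theorem 12.4]{Dy} and \cite[Lemma 3.7]{CK}.

\begin{thm}\label{T:weak}
Under \eqref{e:exit}, subharmonicity in $D$ in the weak sense and in the wide sense
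are equivalent.
\end{thm}

\pf Fix $U\in\cO(D)$. By Lemma~\ref{L:rec}, $\tau_U<\infty$ $\bP_x$-a.s.~for
q.e.~$x$. If $u$ is subharmonic in the wide sense, then $Y_\infty=u(X_{\tau_U})$, and
Lemma~\ref{L:riesz} gives subharmonicity in the weak sense.

Conversely, let $u$ be subharmonic in the weak sense, and put $p:=H_Uu-u$. Then
$p\geq0$ q.e.~and $p=0$ off $U$. The functions $H_Uu^\pm$ are excessive in $U$, so
$p$ is quasi continuous on $U$. For open $O\subset U$, we have
$H_Op=H_Uu-H_Ou\leq p$ q.e. Hence $p_j:=p\wedge j$ satisfies $H_Op_j\leq p_j$ q.e.

Let $B\subset U$ be quasi open. Take decreasing open sets $O_i$ with
$B\subset O_i\subset U$ and $\Cap(O_i\setminus B)\to0$. By (P1) and (P2)(a),
$\tau_{O_i}=\tau_B$ for all large $i$, $\bP_x$-a.s.~for q.e.~$x$. By bounded
convergence, $H_Bp_j\leq p_j$ q.e.

Fix $\alpha>0$, and put $r:=\alpha R_\alpha^Up_j$ and $B:=\{x\in U\mid p_j(x)<r(x)\}$.
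The set $B$ is quasi open. By Dynkin's formula,
\[
r(x)=Q_t^Br(x)+\alpha\,\bE_x\Big[\int_0^{t\wedge\tau_B}(p_j-r)(X_s)\,ds\Big]
\leq Q_t^Br(x).
\]
Let $t\to\infty$. As $r\leq p_j$ off $B$, we get $r\leq H_Br\leq H_Bp_j\leq p_j$ q.e.
Thus $\alpha R_\alpha^Up_j\leq p_j$ q.e., simultaneously for all rational
$\alpha>0$, and then for all $\alpha>0$ by continuity. Since $p_j$ is q.e.~finely
continuous on $U$, it is excessive in $U$ \cite[II.2.3]{BG}. Hence so is $p$.
Finally,
\[
u(X_{t\wedge\tau_U})=\bE_x[u(X_{\tau_U})\mid\sF_t]-p(X_t)\1_{\{t<\tau_U\}}
\]
is a uniformly integrable martingale minus a non-negative supermartingale, and it
is right continuous by (P2). So $u$ is subharmonic in the wide sense. \qed

\noindent{\bf Proof of Theorem~\ref{T:main}.} Part (i) follows from
Theorems~\ref{T:suff} and \ref{T:nec}. Parts (ii) and (iii) follow from (i) and
Theorems~\ref{T:ui} and \ref{T:weak}. \qed

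\noindent{\bf Proof of Theorem~\ref{T:sobolev}.} Every member of $\cO(D)$ is
admissible for $u$. So (R1) holds, and subharmonicity in the wide sense implies
$\E$-subharmonicity by Theorem~\ref{T:nec}. It remains to show that an
$\E$-subharmonic $u$ satisfies (R2), (R3) and \eqref{e:lower}.

Fix $U,V\in\cO(D)$ with $\wbar U\subset V$, and $f\in\F_e$ such that \eqref{e:adm}
holds with $G=V$. By regularity, a bounded non-negative $v\in\F_V$ is the limit, in
$\F$ and q.e., of a uniformly bounded sequence of non-negative functions in
$\F\cap C_c(V)$. So $\E(u,v)\leq0$ by \eqref{e:Euv}, which proves (R2).

Let $z$ be one of the functions $u$, $w_k$ and $u\vee(-k)$, where $k\geq0$. By
\eqref{e:key}, $Q_t^Vu\geq u$ a.e. By Jensen's inequality, $Q_t^Vz\geq z$ a.e. So
\eqref{e:limit} gives
\begin{equation}\label{e:z}
\E(z,v)\leq0\qquad\text{for all bounded non-negative }v\in\F_V .
\end{equation}
Let $\gamma$ and $U_\infty$ be as in Lemma~\ref{L:rec}. By that lemma,
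$\1_{U_\infty}$ has a version $\chi\in\F_U$ with $\E(\chi,\chi)=0$. Thus $\chi$ is
$\E$-orthogonal to $\F_e$, and \eqref{e:BD} shows that
$\int_{U\times(E\setminus U)}\chi(x)^2J(dx,dy)=0$. By \eqref{e:Euv},
\begin{equation}\label{e:chi}
\E(z,\chi)=0 .
\end{equation}

To prove (R3), take $g:=\gamma+\1_{U_\infty}$, and $\phi\in\F\cap C_c(V)$ with
$0\leq\phi\leq1$ and $\phi=1$ on $U$. By Lemma~\ref{L:rec}, $R^Ug\leq1$ a.e.~on
$U\setminus U_\infty$. So a bounded $v\in\F_U$ with $0\leq v\leq R^Ug$ satisfies
$v\leq\phi+\|v\|_\infty\chi$. By \eqref{e:z} and \eqref{e:chi},
\[
\eps_k\leq-\E(w_k,\phi)=-\E((f-k)^+,\phi)
+\int_{V\times E}\phi(x)\big((u(y)-k)^+-(f(y)-k)^+\big)J(dx,dy).
\]
The first term tends to $0$, since the truncations of $f$ converge to $f$ in the
seminorm $\E^{1/2}$. The second tends to $0$ by \eqref{e:adm} and dominated
convergence.

We verify \eqref{e:lower} separately on $U_\infty$ and on its complement. By
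\eqref{e:key} and \eqref{e:z}, $Q_t^Uz\geq z$ a.e., while
$(\1_{U_\infty},Q_t^Uz-z)=-t\,\E(z,\chi)=0$. Hence $P_t^Uz=Q_t^Uz=z$ a.e.~on
$U_\infty$. Since $(u+k)^-=u\vee(-k)-u$, we get $P_n^U((u+k)^-)=(u+k)^-$ a.e.~on
$U_\infty$, and this tends to $0$ as $k\to\infty$.

Next choose $g'$ with $0\leq g'\leq\gamma$, $g'>0$ on $U\setminus U_\infty$ and
$(g',|f|)<\infty$. By \eqref{e:spec} and Lemma~\ref{L:rec},
$\E(K_n^Ug',K_n^Ug')\leq(g',K_n^Ug')\leq m(U)$. Put $f_k:=(f+k)^-\in\F_e$. By
\eqref{e:keyf},
\[
\big(g',P_n^U((u+k)^-)\big)\leq(g',Q_n^Uf_k)
\leq(g',f_k)+m(U)^{1/2}\,\E(f_k,f_k)^{1/2}.
\]
The right side does not depend on $n$ and tends to $0$ as $k\to\infty$. Fatou's
lemma gives \eqref{e:lower} on $U\setminus U_\infty$. By Theorem~\ref{T:main}(ii),
$u$ is subharmonic in $D$. \qed

\noindent{\bf Proof of Theorem~\ref{T:bounded}.} We first prove the following claim.
If $z\in L^\infty_{\loc}(D;m)$ is subharmonic in $D$ in the wide sense and $z^+$
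satisfies \eqref{e:tail}, then $z\in\F_{D,\loc}$.

Take $W,U,V\in\cO(D)$ with $\wbar W\subset U$ and $\wbar U\subset V$. By
Lemma~\ref{L:riesz}, $z$ is quasi continuous on $D$, so $|z|\leq M$ q.e.~on $V$ for
some constant $M$. Put $a:=(M-z)\1_U$. The inequality $z\leq Q_t^Uz$ gives
$P_t^Ua\leq a+b_t$ q.e.~on $U$, where
$b_t:=\bE_\cdot[(z-M)^+(X_{\tau_U});\tau_U\leq t]$. By (P5),
\[
\int_Ub_t\,dm\leq t\int_{U\times(E\setminus V)}z^+(y)\,J(dx,dy).
\]
Choose a non-negative $\phi\in\F\cap C_c(U)$ with $\phi=1$ on $W$. By
Lemma~\ref{L:reg}, $M\phi-a\wedge(2M\phi)\in\F$. This function equals $z$ q.e.~on
$W$, which proves the claim.

(i): Each $u\vee(-k)$ is locally bounded in $D$ and satisfies \eqref{e:tail}. If $u$
is subharmonic in the wide sense, then so is $u\vee(-k)$. By the claim and
Theorem~\ref{T:sobolev}, $u\vee(-k)$ belongs to $\F_{D,\loc}$ and is
$\E$-subharmonic. Conversely, if this holds for every $k$, then each $u\vee(-k)$ is
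subharmonic by Theorem~\ref{T:sobolev}. Letting $k\to\infty$, as at the end of the
proof of Theorem~\ref{T:suff}, shows that $u$ is subharmonic in the wide sense.

(ii): The first assertion follows from the claim and Theorem~\ref{T:sobolev}. The
second follows from Theorem~\ref{T:main}, because \eqref{e:lower} holds for
$u\in L^\infty_{\loc}(D;m)$. \qed

\noindent{\bf Proof of Corollary~\ref{C:cor}.} (i): Subharmonicity in the wide sense
is preserved by sums and maxima. Membership in $\F^e_{D,\loc}$ and \eqref{e:tail*}
are preserved by maxima. Now apply Theorems~\ref{T:main} and \ref{T:sobolev}.

(ii): Let $u$ be subharmonic in the wide sense, and let $U,V\in\cO(D)$ with
$\wbar U\subset V$. Define $q$ by \eqref{e:dec} for the set $V$, and choose a bounded
$g>0$ on $V$ with $(g,q)<\infty$. By (L) and quasi continuity,
$R^Vg\geq R_1^Vg\geq c>0$ q.e.~on $U$. Since $q$ is excessive in $V$,
\[
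c\int_U|u|\,dm\leq(R_1^Vg,q)=(g,R_1^Vq)\leq(g,q).
\]
By \eqref{e:IW} and Lemma~\ref{L:riesz},
\[
c\int_{U\times(E\setminus V)}|u(y)|\,J(dx,dy)\leq\sup_{t>0}\,(g,Q_t^Vq)\leq(g,q).
\]
So $u\in L^1_{\loc}(D;m)$, and \eqref{e:tail} and \eqref{e:lower} hold. The
assertions now follow from Theorems~\ref{T:main} and \ref{T:bounded}. \qed

\section{Examples}

\begin{example}[Brownian motion]\label{E:BM}\rm
Let $d\geq3$, $D=E=\R^d$, $\F=W^{1,2}(\R^d)$ and
$\E(u,v)=\frac12\int\nabla u\cdot\nabla v\,dx$. Put $\Gamma(x):=|x|^{2-d}$. Both
$\Gamma$ and $-\Gamma$ satisfy (R1), with $G_n=U\cap\{|x|>1/n\}$. A test function
can be approximated in $\F$ by multiplying it by cutoffs that vanish near the
origin. Hence $\E(\Gamma,v)=0$ for every test function $v$, and both functions
satisfy (R2).

For $-\Gamma$, condition (R3) is trivial and $\Gamma\in L^1_{\loc}(\R^d)$. So
Theorem~\ref{T:main} applies to this subharmonic function, which is not in
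$W^{1,2}_{\loc}(\R^d)$. For $\Gamma$, let $U$ be a ball centered at $0$ and let
$\sigma_k$ be the uniform probability measure on the sphere $\{\Gamma=k\}$. Then
\[
-\E((\Gamma-k)^+,v)=\frac{d-2}2\,|{\mathbb S}^{d-1}|\int v\,d\sigma_k
\qquad\text{for }v\in C_c^\infty(U\setminus\{0\}).
\]
For every $g>0$, the potential $R^Ug$ is bounded away from zero near the origin.
So $\eps_k$ does not tend to $0$. Thus (R3) is the condition that distinguishes
$-\Gamma$ from $\Gamma$.
\end{example}

\begin{example}[Diffusion with jumps of fixed length]\label{E:jump}\rm
Let $d\geq3$ and let $e\in\R^d$ be a unit vector. Consider the L\'evy process with
generator
\[
\tfrac12\Delta u(x)+u(x+e)+u(x-e)-2u(x).
\]
Here $\F=W^{1,2}(\R^d)$ and $J(dx,dy)=dx\,(\delta_{x+e}+\delta_{x-e})(dy)$. Let $D$ be
the ball of radius $1/4$ centered at $0$, and let $U$ be a smaller concentric ball.
Fix $\beta$ with $(d+2)/2<\beta<d$, and put
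$\psi(x):=|x|^{-\beta}\1_{D\setminus\{0\}}(x)$, so that $\psi\in L^1(\R^d)$. Testing
with $v(\cdot/r)$ as $r\downarrow0$ shows that
\begin{equation}\label{e:notH}
\sup\big\{(\psi,v)\ \big|\ v\in C_c^\infty(U),\ \|v\|_{W^{1,2}}\leq1\big\}=\infty .
\end{equation}

First let $u_1(x):=\psi(x-e)-\psi(x+e)$. This function vanishes on $D$ and satisfies
\eqref{e:tail}. As $u_1(x+e)+u_1(x-e)=0$ on $D$, both $u_1$ and $-u_1$ are
$\E$-subharmonic in $D$. So $u_1$ is harmonic in $D$ by Theorem~\ref{T:bounded}. The
function in \eqref{e:energy} is $2R^U\psi$. If it belonged to
$(\F_U)_e=W_0^{1,2}(U)$, then for $v\in C_c^\infty(U)$ we would have
\[
\E(R^U\psi,v)=\lim_{t\downarrow0}t^{-1}(\psi,K_t^Uv)=(\psi,v),
\]
contrary to \eqref{e:notH}. Thus \eqref{e:energy} does not follow from the other
hypotheses of \cite{CK}, even for harmonic functions.

Next let $u_2:=\bE_\cdot[\psi(X_{\tau_D}-e)]$. It equals $R^D\psi$ on $D$ and
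$\psi(\cdot-e)$ off $D$. It is non-negative and integrable, so it satisfies
\eqref{e:tail} and \eqref{e:tail*}. By the strong Markov property it is harmonic in
$D$. If $u_2\in\F^e_{D,\loc}$, then $u_2\in W^{1,2}(U)$, and Theorem~\ref{T:sobolev}
gives
\[
(\psi,v)=\tfrac12\int\nabla u_2\cdot\nabla v\,dx+2(u_2,v)\qquad\text{for }
v\in C_c^\infty(U),
\]
again contrary to \eqref{e:notH}. So $u_2$ is not $\E$-harmonic in the sense of
\cite{CK} or \cite{KLM}. It is covered by Theorem~\ref{T:main}.
\end{example}

\begin{example}[Accumulating finite chains]\label{E:chain}\rm
Let $E$ consist of a point $o$ and isolated points $a_n,b_n,a_n',b_n'$ for $n\geq1$.
Suppose that $a_n\to o$ and $b_n\to o$, while the points $a_n',b_n'$ do not
accumulate. Give each of the four points with index $n$ the mass $2^{-n}$, put
$m(\{o\})=0$, and let
\[
\E(f,f):=\sum_{n\geq1}\Big((f(a_n)-f(b_n))^2+2^{-n}(f(a_n)-f(a_n'))^2
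+2^{-n}(f(b_n)-f(b_n'))^2\Big)
\]
on its maximal domain in $L^2(E;m)$. Finitely supported functions are dense in this
domain. The indicator of $\{o\}\cup\{a_n,b_n\mid n\geq N\}$ belongs to it, with norm
tending to $0$ as $N\to\infty$. So the form is regular and $\{o\}$ is exceptional.

Let $D:=\{o\}\cup\{a_n,b_n\mid n\geq1\}$, and define
\[
u(o):=0,\qquad u(a_n)=-u(b_n):=1,\qquad u(a_n')=-u(b_n'):=1+2^{n+1}.
\]
The process started at $a_n$ or $b_n$ is a chain with four states, whose generator
annihilates $u$ at $a_n$ and $b_n$. So $u$ is harmonic in $D$, and it is bounded on
$D$. However, \eqref{e:tail} fails for every neighborhood $U$ of $o$. Also
$u\notin\F^e_{D,\loc}$, because $\sum_n(u(a_n)-u(b_n))^2=\infty$. Hence some
hypothesis such as (L) is needed in Corollary~\ref{C:cor}(ii), and a tail hypothesis
is needed in the regularity statement \cite[Theorem 3.9]{CK}.

For $k\geq1$ and finitely supported $v$ on $D\setminus\{o\}$,
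\[
-\E((u-k)^+,v)=\sum_nv(a_n)\,2^{-n}(1+2^{n+1}-k)^+ .
\]
On any neighborhood of $o$, the supremum of this over $0\leq v\leq1$ is infinite.
So the weight $R^Ug$ in (R3) cannot be replaced by a constant.
\end{example}

\begin{example}[Random walk with drift]\label{E:walk}\rm
Let $E$ be the one point compactification $\{0,1,2,\dots\}\cup\{\infty\}$. Put
$m(\{n\}):=2^{-n}$, $m(\{\infty\}):=0$, $\F:=L^2(E;m)$ and
\[
\E(f,f):=\sum_{n\geq0}2^{-n}(f(n+1)-f(n))^2 .
\]
This form is regular and $\{\infty\}$ is exceptional. From $n\geq1$, the process
jumps up at rate $1$ and down at rate $2$. Let $D:=E\setminus\{0\}$ and
$u(n):=-2^n$. The generator annihilates $u$ at every $n\geq1$, and the jump rates
are bounded. So $u(X_{t\wedge\tau_U})$ is a negative martingale for every
$U\in\cO(D)$. By Theorem~\ref{T:main}, $u$ is renormalized $\E$-subharmonic in $D$
and subharmonic in the weak sense.

For $U=E\setminus\{0,1\}$ and a starting point $n\geq2$, this martingale starts from
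$-2^n$ and converges to $-2$. So it is not uniformly integrable, and $u$ is not
subharmonic in $D$. Thus \eqref{e:lower} cannot be omitted from
Theorem~\ref{T:main}(ii).
\end{example}

\end{document}
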